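# The Efimov effect in systems of one-dimensional particles with pair interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N\ge4$ we construct a system of $N$ particles on the line, with smooth compactly supported pair potentials, which has infinitely many bound states. None of its subsystems has a bound state of negative or zero energy. Since three particles on the line have no Efimov effect, this determines all particle numbers for which the effect exists in dimension one. It is caused by a three-particle resonance with a fractional decay rate, created by potentials which are not even. For even potentials we prove that four particles have no Efimov effect, whatever virtual levels their subsystems have.

## 1. Introduction

Three particles in $\mathbb R^3$ with short-range forces can have infinitely many bound states while no pair is bound. This happens if at least two pairs have a virtual level, that is, are just about to bind. The phenomenon was found by V. Efimov [7] and proved by D. R. Yafaev [18]. A. V. Sobolev [17] showed that the number $\mathcal N(z)$ of eigenvalues below $z<0$ grows like a multiple of $|\ln|z||$. We say that a system of $N$ short-range interacting particles shows the *Efimov effect* if its essential spectrum is $[0,\infty)$ and it has infinitely many negative eigenvalues.

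Which other dimensions and particle numbers admit the effect is an old question. R. D. Amado and F. C. Greenwood [2] argued that it is absent for $N\ge4$ bosons in $\mathbb R^3$. This was proved in [10, 4] when clusters of at most $N-2$ particles have no virtual levels. Four- and five-body effects are predicted for certain fermionic mixtures [6, 5]. For four planar particles with three-body forces, J. Rau and M. R. Schulz [16] recently proved the infiniteness of the discrete spectrum predicted by Y. Nishida [12]. A negative result for confined particles is given in [11].

On the line, the scaling arguments of the physics literature call for five particles and a resonant four-body interaction [13, 14]. For pair forces, the best results known to us are those of S. Barth, A. Bitter and S. Vugalter [3]. They proved that the effect is absent for $N=3$. They also proved its absence for $N\ge4$, provided all pairs interact and clusters of at most $N-2$ particles have no virtual levels. This leaves open whether pair forces can ever produce an Efimov effect in dimension one.

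We prove that they can, for every $N\ge4$. The effect involves all $N$ particles and does not reduce to a problem of three bound clusters. Table 1 summarizes the situation.

| System on the line | Forces | Efimov effect | Reference |
|---|---|---|---|
| $N=3$ | pair | absent | [3] |
| $N\ge4$ | pair, under the hypotheses above | absent | [3] |
| 5 bosons | four-body | predicted | [13] |
| every $N\ge4$ | pair | **exists** | Theorem 2.1 |
| $N=4$ | even pair potentials | **absent** | Theorem 2.3 |

*Table 1. The Efimov effect in dimension one.*

The mechanism is specific to the line. If a pair has a virtual level, its zero-energy solution may have different limits at $\pm\infty$. At large distances such a potential acts as a scale-invariant jump condition, as is known from [1, 9]. If the ratio of the limits is large, the jump is almost a Neumann wall which keeps the two particles in order.

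We arrange all particles in a chain of such walls and add one potential between particles 1 and 3. It is tuned so that the cluster $\{1,2,3\}$ has a resonance which decays as $r^{-\alpha}$ with small $\alpha>0$. Confining this resonance by a Neumann wall at distance $y$ lowers the energy by an amount of order $\alpha y^{-2}$. If both ends of the chain are heavy, this attraction wins against Hardy's inequality. In the shorter chains $\{1,\dots,n\}$ the last particle is light and the attraction is too weak to bind. The use of heavy and light particles goes back to [8, 15].

Section 2 contains the results and the definition of the system. In Section 3 we study the three-particle resonance. Section 4 proves the existence of the effect, and Section 5 treats even potentials. Two comparison functions are constructed in the Appendix.

## 2. Notation and statements of the results

### 2.1. Notation

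We follow the notation of [3]. The particles have masses $m_i>0$ and positions $x_i\in\mathbb R$. The space $X_0=\{x:\sum m_ix_i=0\}$ carries the metric $\sum m_ix_i^2$, and
$$H=-\Delta_0+\sum_{i<j}V_{ij}(x_j-x_i)\qquad\text{on }L^2(X_0).$$
The Hamiltonian $H[C]$ of a cluster $C\subset\{1,\dots,N\}$ is defined in the same way on $L^2(X_0[C])$. We identify functions on $X_0$ with translation invariant functions, so that $|\nabla_0u|^2=\sum m_i^{-1}|\partial_{x_i}u|^2$. The gaps $s_k=x_{k+1}-x_k$ are coordinates on $X_0$, and constant Jacobians are suppressed. All functions are real, $\langle q\rangle=(1+|q|^2)^{1/2}$, and $c,K$ denote positive constants.

For $\Psi>0$ and compactly supported Lipschitz $u$ we have the ground state representation
$$\langle H\Psi u,\Psi u\rangle=\int\Psi^2|\nabla_0u|^2+\int(\Psi H\Psi)\,u^2 .\tag{2.1}$$
Suppose that a smooth positive $\Psi\notin L^2$ satisfies
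$$\langle H[C]\Psi u,\Psi u\rangle\ge\tfrac12\int\Psi^2|\nabla_0u|^2\qquad\text{for all }u\in C_0^\infty .\tag{2.2}$$
Then $H[C]\ge0$ and zero is not an eigenvalue. Indeed, by approximation in $H^1$ a zero-energy eigenfunction would be a multiple of $\Psi$.

### 2.2. Statements of the results

**Theorem 2.1** (Efimov effect on the line). *Let $N\ge4$ and $\mathcal A>0$. There exist masses $m_i>0$ and potentials $V_{ij}\in C_0^\infty(\mathbb R)$ with the following properties.*

**(i)** *For every cluster with $1<|C|<N$ we have $H[C]\ge0$, and zero is not an eigenvalue of $H[C]$. In particular, $\mathcal S_{\rm ess}(H)=[0,\infty)$.*

**(ii)** *$H$ has infinitely many negative eigenvalues, and $\mathcal N(z)\ge\mathcal A\,|\ln|z||$ for all $z<0$ close to zero.*

By [3, Theorem 6.1], three one-dimensional particles with short-range potentials and non-negative pair Hamiltonians have finite discrete spectrum. The case $N=2$ is classical. Hence we obtain

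**Corollary 2.2.** *The Efimov effect occurs in some system of $N$ one-dimensional particles with pair potentials in $C_0^\infty(\mathbb R)$ if and only if $N\ge4$.*

**Theorem 2.3** (Four particles with even potentials). *Let $N=4$, let the masses be arbitrary and let all $V_{ij}\in C_0^\infty(\mathbb R)$ be even. If $H[C]\ge0$ for all $C$ with $|C|=3$, then $H$ has finitely many negative eigenvalues.*

**Remark. (i)** In our example neighboring pairs have virtual levels and most other pairs do not interact. Thus there is no conflict with [3, Theorem 5.1].

**(ii)** Theorem 2.3 allows virtual levels in all subsystems. It applies in particular to four identical bosons.

**(iii)** We do not prove an upper bound on $\mathcal N(z)$, and we do not treat even potentials for $N\ge5$.

### 2.3. Definition of the system

For $0<\varepsilon<1$ let $g_\varepsilon$ be smooth and non-decreasing, with $g_\varepsilon=\varepsilon$ on $(-\infty,-1]$ and $g_\varepsilon=1$ on $[1,\infty)$. Put $w_\varepsilon=g_\varepsilon'/g_\varepsilon\ge0$. Fix $0\le U\in C_0^\infty(\mathbb R)$ with $U=1$ on $[2,4]$.

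The system depends on parameters $\varepsilon\le\frac1{200}$, $\lambda\ge0$ and $\mu\le1$, which will be chosen in this order. We set $M=\varepsilon^{-2}$, $\delta=\varepsilon\sqrt\mu$ and
$$m_1=m_N=M,\qquad m_2=m_3=1,\qquad m_k=\mu\quad(4\le k\le N-1).$$
The non-zero potentials are
$$V_{k,k+1}=\Big(\frac1{m_k}+\frac1{m_{k+1}}\Big)\frac{g''}{g},\qquad V_{13}=\Big(\frac1M+1\Big)\frac{g_\varepsilon''}{g_\varepsilon}(\cdot-3)+\lambda U,$$
where $g=g_\varepsilon$ for $k=1,2$ and $g=g_\delta$ for $k\ge3$. We write $C_0=\{1,2,3\}$.

**Lemma 2.4.** *If $|C|>1$ and $C_0\not\subset C$, then $H[C]\ge0$ and zero is not an eigenvalue of $H[C]$.*

*Proof.* Each potential has the form $(m_i^{-1}+m_j^{-1})f''/f$, where $f$ is non-decreasing and bounded below by a positive constant. For $V_{13}$ take $f=\tilde g\,p$ with $\tilde g=g_\varepsilon(\cdot-3)$, where $p=1$ near $-\infty$ and $(1+M^{-1})(\tilde g^2p')'=\lambda U\tilde g^2p$. This equation shows that $p$ is non-decreasing.

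Let $J$ be the product of the functions $f(x_j-x_i)$ over the interacting pairs in $C$. Each particle of $C$ has at most one partner of smaller index and at most one of larger index. Hence $H[C]J/J$ is a sum of terms $2m_i^{-1}(f'/f)(\tilde f'/\tilde f)\ge0$, one for each particle with two partners. By (2.1), inequality (2.2) holds with $\Psi=J$. ∎

## 3. Virtual levels of systems of three one-dimensional particles

By [3, Theorem 3.2], a three-particle virtual level on the line is an eigenvalue if all pairs interact and have no virtual levels. For the cluster $C_0$ we will find a resonance instead.

### 3.1. The problem at large distances

Let $q\in X_0[C_0]\cong\mathbb R^2$ have polar coordinates $(r,\vartheta)$. Then $r$ is comparable to $|s_1|+|s_2|$, uniformly in $M$. With $F=g_\varepsilon^2(s_1)g_\varepsilon^2(s_2)$ we have
$$\sqrt F\,H[C_0]\sqrt F\,u=\mathcal L_\lambda u:=-\operatorname{div}(F\nabla u)+F\big(V_{13}+2w_\varepsilon(s_1)w_\varepsilon(s_2)\big)u .$$
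We denote the quadratic form of $\mathcal L_\lambda$ by $\ell_\lambda$.

The lines $x_i=x_j$ cut the plane into six sectors. By [3, Lemma 3.13] their angles are $\arccos\frac1{M+1}$ and $\arccos\sqrt{M/(2M+2)}$, so they lie in $[\frac\pi4,\frac\pi2]$. Let $S$ be the closed sector $x_1\le x_2\le x_3$.

For $L\to\infty$, $F(Lq)$ tends almost everywhere to $F_\infty=\varepsilon^{2j}$, where $j$ is the number of negative gaps among $s_1,s_2$. Let $\Gamma_\pm$ be the half circles $\pm(x_3-x_1)>0$. On the three arcs of $\Gamma_+$ the function $F_\infty$ equals $\varepsilon^2,1,\varepsilon^2$, and the middle arc belongs to $S$. On $\Gamma_-$ it equals $\varepsilon^2,\varepsilon^4,\varepsilon^2$.

Consider the Dirichlet problem $-(F_\infty A')'=\nu F_\infty A$ on $\Gamma_\pm$. Let $\alpha^2$, $\alpha>0$, be its lowest eigenvalue on $\Gamma_+$. Let $A\ge0$ be the eigenfunction with $\max A=1$, extended by zero to $\Gamma_-$, and put
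$$h=r^{-\alpha}A(\vartheta).$$

**Lemma 3.1.** *We have $\varepsilon\le\alpha\le2\varepsilon$, and the lowest eigenvalue on $\Gamma_-$ is at least $\frac16$. Moreover, $|\nabla h|\le13\,r^{-\alpha-1}$ and*
$$h\ge\tfrac12r^{-\alpha},\qquad\partial_{s_2}h\le-\frac{\alpha}{20}\,r^{-\alpha-1}\qquad\text{in }S.\tag{3.1}$$

*Proof.* Since $\varepsilon^2\le F_\infty\le1$ on $\Gamma_+$, we have $\alpha\ge\varepsilon$. A trial function which equals one on the middle arc and is linear on the outer arcs gives $\alpha^2\le32\varepsilon^2/\pi^2\le4\varepsilon^2$.

Let $B\in H_0^1(\Gamma_-)$. On each outer arc $\int B^2\le\int B'^2$. Furthermore, $\sup B^2\le\pi\varepsilon^{-4}\int F_\infty B'^2$. Hence $\int F_\infty B^2\le(1+\pi^2/2)\int F_\infty B'^2$, which gives the bound on $\Gamma_-$.

On the outer arcs of $\Gamma_+$ the function $A$ is a multiple of a sine and increases towards the middle arc, where it has its maximum. Integrating the equation from this point gives $|F_\infty A'|\le\pi\alpha^2$. Thus $|A'|\le4\pi$ everywhere, while $|A'|\le\pi\alpha^2$ and $A\ge\frac12$ in $S$.

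On functions of $q$ we have $\partial_{s_2}=\partial_{x_3}$. Let $x_{C_0}$ be the center of mass of $C_0$. In $S$ we have $x_3-x_{C_0}\ge\frac13(x_3-x_1)$ and $r^2\le2(x_3-x_1)^2$. Therefore $\partial_{x_3}r=(x_3-x_{C_0})/r\ge\frac15$. Since $|\partial_{x_3}\vartheta|\le r^{-1}$, we get $\partial_{s_2}h\le(-\alpha/10+\pi\alpha^2)r^{-\alpha-1}$. As $\alpha\le\frac1{100}$, this proves (3.1). ∎

### 3.2. The resonance

In the rest of this section constants may depend on $\varepsilon$.

**Theorem 3.2.** *There exists $\lambda>0$ such that $H[C_0]\ge0$ and $H[C_0]\Phi=0$ has a solution $\Phi=\sqrt F\,v>0$ with the following properties.*

**(i)** *$v\le K\langle q\rangle^{-\alpha}$ everywhere and $v\ge c\langle q\rangle^{-\alpha}$ in $S$. In particular, $\Phi\notin L^2$.*

**(ii)** *$\int_{r\ge\rho}|\nabla v|^2\le K\langle\rho\rangle^{-2\alpha}$ for all $\rho\ge0$.*

**(iii)** *Every sequence $L\to\infty$ has a subsequence along which $v_L=L^\alpha v(L\,\cdot)$ converges to $c_*h$, almost everywhere and weakly in $H^1_{\rm loc}(\mathbb R^2\setminus\{0\})$. Here $c_*\ge c_1$, where $c_1>0$ does not depend on the sequence.*

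Near a ray of a line $x_i=x_j$ we use Cartesian coordinates $(\xi,t)$, where $\xi>0$ runs along the ray and $t$ has the sign of $x_j-x_i$, $i<j$. Fix $T$ so large that $V_{ij}$ and the corresponding function $g_\varepsilon'$ vanish for $|t|\ge T$. Outside a large disc the six half-strips $|t|\le T$ are disjoint and $w_\varepsilon(s_1)w_\varepsilon(s_2)=0$. In the two half-strips of the pair $(1,3)$ the weight $F$ is constant. In the other four it depends on $t$ only.

**Lemma 3.3.** *Let $\lambda>0$ and let $R$ be large. For compactly supported Lipschitz functions $u$ vanishing for $r\le R$,*
$$\ell_\lambda[u]\ge c\int\big(|\nabla u|^2+r^{-2}u^2\big).\tag{3.2}$$
*Moreover, suppose that $u$ is locally Lipschitz, $\mathcal L_\lambda u\le0$ for $r>R$, and $u\le0$ for $r=R$. If $u_+\in L^2$ or $u_+\le Kr^{-\alpha}$, then $u\le0$ for $r\ge R$.*

*Proof.* For $\lambda=0$ the Neumann operator $-\partial_t^2+V_{13}$ on $[-T,T]$ has the positive zero mode $\tilde g$. Hence for $\lambda>0$ it is strictly positive, and its form dominates the squared $H^1$ norm. If $\Sigma$ denotes the two half-strips of the pair $(1,3)$, this gives $\ell_\lambda[u]\ge c\int|\nabla u|^2+c\int_\Sigma u^2$.

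The circle of radius $r$ meets $\Sigma$ in arcs of angle at least $c/r$. By Poincaré's inequality,
$$\int u^2\,d\vartheta\le K\int|\partial_\vartheta u|^2\,d\vartheta+Kr\int_{\rm arcs}u^2\,d\vartheta .$$
Integration against $dr/r$ yields (3.2).

For the second assertion let $\eta_L=\eta(r/L)$ be a smooth cut-off with $\eta=1$ near zero. Extend $u_+$ by zero to $r<R$ and test the inequality with $\eta_L^2u_+$. We get $\ell_\lambda[\eta_Lu_+]\le\int F|\nabla\eta_L|^2u_+^2\to0$. By (3.2), $u_+=0$. ∎

Fix $\beta\in(\frac14,\frac25)$ such that $\beta^2$ is not an eigenvalue on $\Gamma_+$. The following lemma is proved in the Appendix.

**Lemma 3.4.** *Let $\lambda>0$. For large $R$ there exist $C^1$-functions $\Theta_\pm$ on $\{r\ge R\}$ with $\pm\mathcal L_\lambda\Theta_\pm\ge0$ and*
$$c(h+r^{-\beta})\le\Theta_+\le K(h+r^{-\beta}),\qquad h-Kr^{-\beta}\le\Theta_-\le Kr^{-\alpha}.$$

*Proof of Theorem 3.2.* For large $\lambda$ we have $V_{13}\ge0$, and hence $H[C_0]\ge0$.

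For $\lambda=0$ consider the bounded function $J=\sqrt F\,\tilde g(s_1+s_2)$ and write $\gamma=g_\varepsilon^2$. The function $JH[C_0]J$ is compactly supported and consists of one cross term for each particle. The term of particle 1 is non-positive. Dropping it, we obtain
$$\int JH[C_0]J\le\frac12\int\gamma'(s_2)\big[\gamma'(s_1)\gamma(s_1+s_2-3)-\gamma(s_1)\gamma'(s_1+s_2-3)\big]ds=-\frac{(1-\varepsilon^2)^3}2 .$$
Here we used that $\gamma(s_1+s_2-3)=\varepsilon^2$ on the support of the first term and $\gamma(s_1)=1$ on the support of the second. In the plane there are cut-off functions equal to one on a given disc with arbitrarily small Dirichlet integral. By (2.1), $H[C_0]$ has negative spectrum for $\lambda=0$. Consequently the smallest $\lambda$ with $H[C_0]\ge0$ is positive. We fix this value.

For $\lambda/2<\lambda'<\lambda$ the essential spectrum of $H[C_0]$ is $[0,\infty)$, by Lemma 2.4 and the HVZ theorem. So there is a positive ground state $\sqrt F\,v_{\lambda'}$, whose energy is negative and tends to zero as $\lambda'\to\lambda$. We normalize it by $\max_{r\le R}v_{\lambda'}=1$. Since $\mathcal L_{\lambda/2}v_{\lambda'}\le0$, Lemmas 3.3 and 3.4 for the parameter $\lambda/2$ give $v_{\lambda'}\le K\Theta_+$ for $r\ge R$, uniformly in $\lambda'$.

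By elliptic estimates and Harnack's inequality a subsequence converges locally to some $v>0$ with $\mathcal L_\lambda v=0$. Applying Lemma 3.3 to $c\Theta_--v$, now with the parameter $\lambda$, we arrive at
$$c\,h-Kr^{-\beta}\le v\le K(h+r^{-\beta}),\qquad r\ge R.\tag{3.3}$$
Together with (3.1) this proves **(i)**.

For a cut-off $\zeta$ adapted to the annulus $\rho\le r\le2\rho$ we have $\ell_\lambda[\zeta v]=\int Fv^2|\nabla\zeta|^2\le K\rho^{-2\alpha}$. Using (3.2) and summing over dyadic annuli we get **(ii)**.

By **(i)** and **(ii)**, the functions $v_L$ are bounded in $H^1_{\rm loc}(\mathbb R^2\setminus\{0\})$. By (3.3), any limit $v_\infty$ satisfies $c_1h\le v_\infty\le Kh$. In the half-plane $x_3>x_1$ it solves $\operatorname{div}(F_\infty\nabla v_\infty)=0$ with zero boundary values. Expand it in the eigenfunctions on $\Gamma_+$. The coefficient belonging to an eigenvalue $\nu$ is a combination of $r^{\pm\sqrt\nu}$ and is $O(r^{-\alpha})$ on all of $(0,\infty)$. Hence $v_\infty$ is a multiple of $h$, which proves **(iii)**. ∎

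### 3.3. A trace inequality

The next estimate will show that a light particle cannot bind to the resonance. It relies on $\alpha<\frac12$.

**Lemma 3.5.** *For all $u\in C_0^\infty(\mathbb R^2\times[0,\infty))$,*
$$\int v|\nabla v|\,u(q,0)^2\,dq\le K\,E,\qquad E:=\int_0^\infty\!\!\int v^2\big(|\nabla_qu|^2+|\partial_su|^2\big)\,dq\,ds .$$

*Proof.* Put $b=|\nabla v|/v+\langle q\rangle^{-1}$ and $e(s)=\int v^2|\nabla_qu|^2dq$. Let $a(s)$ be the mean of $u(\cdot,s)$ over the disc $r\le2R$. We claim that
$$\int b^2v^2(u-a)^2\,dq\le K\,e(s).\tag{3.4}$$
On that disc this is Poincaré's inequality. Outside, we apply (3.2) to $\zeta\eta_L(u-a)v$, where $\zeta=0$ for $r\le R$ and $\zeta=1$ for $r\ge2R$. By (2.1),
$$\ell_\lambda[\zeta\eta_L(u-a)v]=\int Fv^2\big|\nabla_q\big(\zeta\eta_L(u-a)\big)\big|^2\le Ke(s)+Ka^2L^{-2\alpha}.$$
Letting $L\to\infty$ and using $(u-a)\nabla v=\nabla_q((u-a)v)-v\nabla_qu$ gives (3.4).

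For fixed $q$ we have the elementary inequality
$$b\,u(q,0)^2\le2\int_0^{1/b}\big(b^2u^2+|\partial_su|^2\big)\,ds,$$
and $1/b\le\langle q\rangle$. By Theorem 3.2, $\int_{\langle q\rangle\ge s}b^2v^2\,dq\le K\langle s\rangle^{-2\alpha}$. Writing $u=a+(u-a)$ and using (3.4), we find
$$\int b\,v^2u(q,0)^2\,dq\le KE+K\int_0^\infty a(s)^2\langle s\rangle^{-2\alpha}\,ds .\tag{3.5}$$

Now integrate $a^2\le2u^2+2(u-a)^2$ against $v^2\langle q\rangle^{-2}$ over the part of $S$ where $\langle s\rangle\le r\le2\langle s\rangle$. By Theorem 3.2 **(i)** and (3.4),
$$a(s)^2\langle s\rangle^{-2\alpha}\le Ke(s)+K\int_S\frac{\omega\,u^2}{|X|^2}\,dq,\qquad\omega=\langle q\rangle^{-2\alpha},\quad X=(q,s).$$
The field $X$ is tangent to the boundary of the cone $S\times\mathbb R_+\subset\mathbb R^3$, and $\operatorname{div}(\omega X|X|^{-2})\ge(1-2\alpha)\,\omega|X|^{-2}$. Integration by parts gives the Hardy inequality
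$$\int_{S\times\mathbb R_+}\frac{\omega\,u^2}{|X|^2}\le\frac4{(1-2\alpha)^2}\int_{S\times\mathbb R_+}\omega\,|\nabla u|^2\le KE .$$
Hence the last term in (3.5) is also at most $KE$. ∎

## 4. Existence of the Efimov effect in systems of $N\ge4$ one-dimensional particles

Here we prove Theorem 2.1, with $\lambda$ as in Theorem 3.2. For $C=\{1,\dots,n\}$, $4\le n\le N$, put
$$G=\prod_{k=3}^{n-1}g_\delta^2(s_k),\qquad\Psi=\Phi\sqrt G .$$
Only cross terms survive in $H[C]\Psi$, and (2.1) gives
$$\langle H[C]\Psi u,\Psi u\rangle=\int FG\,v^2|\nabla_0u|^2+\int F\,(\partial_{s_3}G)\,v\,(\partial_{s_2}v)\,u^2+\int\Psi^2Wu^2,\tag{4.1}$$
where
$$W=2w_\varepsilon(s_2)w_\delta(s_3)+\sum_{k=4}^{n-1}\frac2{m_k}w_\delta(s_{k-1})w_\delta(s_k)\ge0 .$$
The function $W$ is supported within bounded distance of the subspaces $Z_k=\{s_k=s_{k+1}=0\}$, $2\le k\le n-2$.

### 4.1. The subsystems

**Lemma 4.1.** *For every $\varepsilon\le\frac1{200}$ there is $\mu\in(0,1]$ such that assertion **(i)** of Theorem 2.1 holds.*

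*Proof.* Suppose that $C$ splits into groups which do not interact. Then $H[C]$ is the sum of their Hamiltonians and a free Laplacian, so it suffices to consider each group. Lemma 2.4 covers all clusters which do not contain $C_0$. For $C_0$ itself, (2.2) holds with $\Psi=\Phi$. It remains to consider $C=\{1,\dots,n\}$ with $4\le n\le N-1$.

In the gap coordinates,
$$\partial_{x_1}=-\partial_{s_1},\qquad\partial_{x_2}=\partial_{s_1}-\partial_{s_2},\qquad\sum_{i=4}^n\partial_{x_i}=\partial_{s_3}.$$
The particles $4,\dots,n$ all have mass $\mu$, and $F\ge\varepsilon^4$. Therefore
$$F|\nabla_0u|^2\ge c\,|\nabla_qu|^2+\frac{\varepsilon^4}{N\mu}|\partial_{s_3}u|^2 .\tag{4.2}$$

Fix $s_4,\dots,s_{n-1}$. Translating and rescaling the variable $s$ in Lemma 3.5, we get for all $\sigma\in\mathbb R$ and $\tau>0$
$$\int v|\nabla v|\,u(q,\sigma)^2dq\le K\int_\sigma^\infty\!\!\int v^2\big(\tau|\nabla_qu|^2+\tau^{-1}|\partial_{s_3}u|^2\big)\,dq\,ds_3 .$$
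We multiply by $(g_\delta^2)'(\sigma)$ and integrate, using $\int_{-\infty}^{s_3}(g_\delta^2)'\le g_\delta^2(s_3)$. This shows that the second term on the right of (4.1) is bounded in modulus by
$$K\int Gv^2\big(\tau|\nabla_qu|^2+\tau^{-1}|\partial_{s_3}u|^2\big).$$
Neither $K$ nor the constant $c$ in (4.2) depends on $\delta$ or $\mu$. We choose first $\tau$ and then $\mu$ so small that, by (4.2), this is at most half of the first term. Thus (2.2) holds. The statement on $\mathcal S_{\rm ess}(H)$ follows from the HVZ theorem. ∎

### 4.2. The whole system

From now on $n=N$. Let $G_\infty=\delta^{2j}$, where $j$ is the number of negative gaps among $s_3,\dots,s_{N-1}$. For compactly supported Lipschitz functions we define the scale-invariant form
$$\mathfrak q[u]=\int F_\infty G_\infty h^2|\nabla_0u|^2\,ds+(1-\delta^2)\int_{\{s_3=0\}}F_\infty G_\infty\,h\,(\partial_{s_2}h)\,u^2 .$$
Both integrals converge because $\alpha<\frac12$.

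**Lemma 4.2.** *Assume that $u$ vanishes near all $Z_k$ and that $\mathfrak q[u]<0$. Put $\psi_L=\Psi\,u(\cdot/L)$. Then for all large $L$,*
$$\langle H\psi_L,\psi_L\rangle\le-cL^{-2}\|\psi_L\|^2 .$$

*Proof.* For large $L$ the last term in (4.1) vanishes. We rescale $s\to Ls$ in the other two terms, multiply by $L^{2\alpha+3-N}$, and pass to a subsequence as in Theorem 3.2 **(iii)**. Since $v_L\le Kr^{-\alpha}$, dominated convergence applies to the first term.

In the second term we first integrate over $s_3,\dots,s_{N-1}$. As $L(g_\delta^2)'(Ls_3)$ tends to $1-\delta^2$ times the Dirac measure, we obtain the integral of $v_L\partial_{s_2}v_L$ against functions of $q$ which are uniformly bounded, have a common compact support and converge almost everywhere. Away from $q=0$ we use the weak convergence of $\nabla v_L$. Near $q=0$, Theorem 3.2 **(i)**, **(ii)** and the Cauchy–Schwarz inequality on dyadic annuli give $\int_{r\le\rho}v_L|\nabla v_L|\le K\rho^{1-2\alpha}$, uniformly in $L$.

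Hence $L^{2\alpha+3-N}\langle H\psi_L,\psi_L\rangle\to c_*^2\,\mathfrak q[u]$ along the subsequence. Since the original sequence was arbitrary, the upper limit as $L\to\infty$ is at most $c_1^2\,\mathfrak q[u]<0$. Finally, $\|\psi_L\|^2\le KL^{N-1-2\alpha}$. ∎

Let $y=x_N-x_1=\sum s_k$ be the distance between the two heavy particles.

**Lemma 4.3.** *For every $\tau_0>0$ there exists $\varepsilon\le\frac1{200}$ with the following property. For every $\mu\le1$ there is a compactly supported Lipschitz function $u$ with $\mathfrak q[u]<0$, which vanishes near all $Z_k$ and has support in $\{1<y<e^{\tau_0}\}$.*

*Proof.* Fix $0\ne\varphi\in C_0^\infty(0,\tau_0)$. Let $\kappa:\mathbb R\to[0,1]$ be smooth, with $\kappa=0$ on $(-\infty,-1]$ and $\kappa=1$ on $[0,\infty)$. For $y>0$ we put
$$u=\chi(y)\prod_{k=1}^{N-1}\kappa(s_k/y),\qquad\chi(y)=y^{\alpha-(N-3)/2}\varphi(\ln y).$$
In the following estimates all constants depend on $N$ only.

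On the support of $u$ we have $|s_k|\le Ny$. By homogeneity, each integral below is estimated by an integral over a compact part of the section $\{y=1\}$ times an integral in $\ln y$. Since $\alpha\le\frac1{100}$, the integrals of $r^{-2\alpha}$ over this part, and of $r^{-2\alpha-1}$ over its intersection with $\{s_3=0\}$, are bounded uniformly in $\varepsilon$.

Consider the first term of $\mathfrak q$. The derivatives in $x_1$ and $x_N$ are bounded by $K(|\chi'|+|\chi|/y)$, and their squares carry the factor $M^{-1}=\varepsilon^2$. For $1<i<N$ we have $\partial_{x_i}y=0$. Hence $|\partial_{x_i}u|\le K|\chi|/y$, and $\partial_{x_i}u=0$ unless $s_{i-1}<0$ or $s_i<0$. On this set
$$m_i^{-1}F_\infty G_\infty\le\varepsilon^2\quad(i=2,3),\qquad m_i^{-1}F_\infty G_\infty\le\delta^2/\mu=\varepsilon^2\quad(i\ge4).$$
So the first term is at most $K\varepsilon^2\int(\varphi'^2+\varphi^2)$.

In the second term consider first the set where all gaps are non-negative. There $F_\infty G_\infty=1$, $u=\chi(y)$ and $r\le Ky$. By (3.1) and $\alpha\ge\varepsilon$, this set contributes at most $-c\,\varepsilon\int\varphi^2$. On the rest of the hyperplane $F_\infty G_\infty\le\varepsilon^2$ and $|h\nabla h|\le13r^{-2\alpha-1}$, so the contribution is at most $K\varepsilon^2\int\varphi^2$. Altogether,
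$$\mathfrak q[u]\le K\varepsilon^2\int(\varphi'^2+\varphi^2)-c\,\varepsilon\int\varphi^2 .$$
This is negative for sufficiently small $\varepsilon$, independently of $\mu$.

It remains to cut out the subspaces $Z_k$, for fixed $\varepsilon$ and $\mu$. Let $\zeta_\rho(t)$ be zero for $t\le\rho^2$, one for $t\ge\rho$, and linear in $\ln t$ in between. We multiply $u$ by $\prod_{k=2}^{N-2}\zeta_\rho(|(s_k,s_{k+1})|)$. This product does not depend on $s_1$, and $h^2\le K|s_1|^{-2\alpha}$. Hence its squared gradient has integral $O(|\ln\rho|^{-1})$ against $h^2$ on the support of $u$. By dominated convergence, $\mathfrak q$ changes arbitrarily little as $\rho\to0$. ∎

*Proof of Theorem 2.1.* Put $\tau_0=(4\mathcal A)^{-1}$. Choose $\varepsilon$ by Lemma 4.3, then $\lambda$ by Theorem 3.2, and then $\mu$ by Lemma 4.1. This gives **(i)**.

Let $u$ be as in Lemma 4.3. The functions $\psi_L$ with $L=e^{j\tau_0}$, $j\in\mathbb N$, have disjoint supports. By Lemma 4.2 their Rayleigh quotients are at most $-ce^{-2j\tau_0}$ for large $j$. The min-max principle yields
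$$\mathcal N(z)\ge\frac{|\ln|z||}{2\tau_0}-K=2\mathcal A\,|\ln|z||-K$$
for $z<0$ close to zero. This proves **(ii)**. ∎

## 5. Absence of the Efimov effect in systems of four particles with even potentials

We now prove Theorem 2.3. As in [3, Section 6], we cut the configuration space into cones without imposing boundary conditions.

By the HVZ theorem all pair Hamiltonians are non-negative. Let $[-T,T]$ contain the supports of the potentials. Extending functions by constants and cutting off slowly, we see that the Neumann operator $-(m_i^{-1}+m_j^{-1})\,d^2/dt^2+V_{ij}$ on $[-T,T]$ is non-negative.

If its lowest eigenvalue is zero, let $p_{ij}$ be its ground state. Otherwise we call the pair *subcritical* and let $p_{ij}$ be the solution of the Neumann problem with right-hand side one. In both cases $p_{ij}$ is positive and **even**. After normalization it therefore extends by the value one to both sides of $[-T,T]$.

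With $J=\prod p_{ij}(x_j-x_i)$, formula (2.1) becomes
$$\langle HJu,Ju\rangle=\int J^2\big(|\nabla_0u|^2+(P+W)u^2\big).\tag{5.1}$$
Here $P\ge0$ is bounded below by a positive constant on the strips $|x_i-x_j|\le T$ of the subcritical pairs and vanishes elsewhere. The function $W$ is bounded and vanishes unless three particles are within distance $2T$ of each other. The same formula holds for each triple, where $W$ has compact support.

**Lemma 5.1.** *Let $|C|=3$. Let $E(b)$ be the lowest eigenvalue of the form (5.1) for $C$ on the disc $\{|q|<b\}$, in $L^2(J^2dq)$ and with natural boundary conditions. Then $\liminf_{b\to\infty}b^2E(b)\ge0$.*

*Proof.* Assume that $E(b)=-k_b^2b^{-2}$ with $k_b\ge c$ along a sequence $b\to\infty$. Let $u_b>0$ be the ground states, normalized by $\int J^2u_b^2=b^2$. For Lipschitz $\theta$ the form of $\theta u_b$ equals
$$\int J^2\big(|\nabla\theta|^2+E(b)\theta^2\big)u_b^2 .$$
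It is non-negative if $\theta$ vanishes near the boundary, because $H[C]\ge0$. It is also non-negative if $\theta$ vanishes on the support of $W$, and then it controls $\int(|\nabla(\theta u_b)|^2+P\theta^2u_b^2)$.

A partition of unity $\theta_1^2+\theta_2^2=1$ consisting of two such functions gives
$$k_b^2\le Kb^{-2}\int_{b/2\le|q|\le3b/4}u_b^2 .$$
So $k_b$ is bounded and the mass in this annulus stays bounded below. Along a subsequence, $k_b\to k>0$, and $u_b(b\,\cdot)$ converges weakly in $H^1$ away from the origin to a function $0\le f\in L^2$, $f\ne0$, on the unit disc.

The bound on $\int P\theta^2u_b^2$ shows that $f$ vanishes on the lines of the subcritical pairs. Since $J(b\,\cdot)\to1$ almost everywhere, we have $\Delta f=k^2f$ off these lines and the origin, with the Neumann condition on the unit circle.

Suppose first that there is a subcritical pair. Choose a sector between such lines on which $f\ne0$, and let $\pi/\nu$ be its angle, so that $\nu\ge1$. The function $\int f\sin(\nu\vartheta)\,d\vartheta$ is a non-zero combination of the Bessel functions $I_\nu(kr)$ and $K_\nu(kr)$, and it lies in $L^2(r\,dr)$. Since $\nu\ge1$, it is a multiple of $I_\nu(kr)$. This contradicts the Neumann condition.

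Now suppose that $P=0$. The angular mean of $f$ is a combination of $I_0(kr)$ and $K_0(kr)$. By the Neumann condition $K_0$ occurs, so $f$ is unbounded near the origin. Outside a fixed disc $\{|q|\le R\}$ containing the support of $W$ we have $\operatorname{div}(J^2\nabla u_b)\ge0$. Local boundedness of subsolutions gives a constant $t>0$ with $u_b\le t$ on $|q|=b/2$ for all $b$. By the maximum principle $\max_{|q|=R}u_b\to\infty$. Harnack's inequality then gives $u_b>t$ on $\{|q|\le R\}$ for large $b$.

Let $\tilde u=\max(u_b,t)$ for $|q|\le b/2$ and $\tilde u=t$ elsewhere. We test the eigenvalue equation with $(\tilde u-t)+t$, that is, with $\tilde u$. Since $\tilde u=u_b$ on the support of $W$, this gives
$$\int J^2\big(|\nabla\tilde u|^2+W\tilde u^2\big)=E(b)\int_{|q|<b}J^2u_b\tilde u<0 .$$
A logarithmic cut-off of $\tilde u$ at infinity contradicts $H[C]\ge0$. ∎

*Proof of Theorem 2.3.* For each triple $C$ write $x=(q,\xi)\in X_0[C]\times\mathbb R$, and let $\mathcal K_C(\kappa)=\{|q|\le\kappa|\xi|\}$. Fix $\kappa$ so small that the cones $\mathcal K_C(2\kappa)$ meet only at the origin and that in each of them the fourth particle is at distance at least $c|\xi|$ from the others. Let $\Omega$ be the complement of the cones $\mathcal K_C(\kappa)$.

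Let $u$ be supported in $\{|x|\ge R\}$ with $R$ large. There $W=0$ in $\Omega$, while in $\mathcal K_C(\kappa)$ the functions $J,P,W$ are those of the triple $C$. Applying Lemma 5.1 for fixed $\xi$ with $b=\kappa|\xi|$, we get
$$\langle HJu,Ju\rangle\ge cD-o(1)\int\frac{u^2}{|x|^2},\qquad D=\int_\Omega|\nabla_0u|^2+\sum_C\int_{\mathcal K_C(\kappa)}|\partial_\xi u|^2,$$
as $R\to\infty$.

Since $\Omega$ is a cone in $\mathbb R^3$, the radial Hardy inequality gives $\int_\Omega u^2|x|^{-2}\le4D$. Let $\theta=\theta(|q|/|\xi|)$ be a smooth cut-off which equals one on $\mathcal K_C(\kappa)$ and vanishes outside $\mathcal K_C(2\kappa)$. The one-dimensional Hardy inequality in $\xi$ yields
$$\int\frac{\theta^2u^2}{\xi^2}\le4\int|\partial_\xi(\theta u)|^2\le KD+K\int_\Omega\frac{u^2}{|x|^2}\le KD .$$
Hence $\langle H\psi,\psi\rangle\ge c\int|x|^{-2}\psi^2$ for all $\psi$ supported outside a large ball. By Zhislin's criterion [3, Lemma C.1], such an inequality implies that $H$ has only finitely many negative eigenvalues. ∎

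## Appendix A. Construction of the comparison functions

*Proof of Lemma 3.4.* By the proof of Lemma 3.3, the Neumann problem $-p''+V_{13}p=1$ on $[-T,T]$ has a positive solution $p$. On each of $\Gamma_\pm$ let $B$ solve
$$-(F_\infty B')'-\beta^2F_\infty B=1+\mathfrak m,\qquad B=p(\pm T)\ \text{at the end points of }\Gamma_\pm,$$
where $\mathfrak m$ is the sum of the unit point masses at the two interior sector boundaries. By the choice of $\beta$ and Lemma 3.1 the solution exists. It is positive on $\Gamma_-$ by the maximum principle, since $\beta^2<\frac16$.

Fix a sign $\sigma=\pm1$ and put $k=h+\sigma r^{-\beta}B$. On each closed sector the derivatives of $k$ of order $j$ are $O(r^{-\alpha-j})$. Outside the half-strips we have $\mathcal L_\lambda k=\sigma r^{-\beta-2}$. We obtain $\Theta=\Theta_\sigma$ by modifying $k$ near the six rays. In each case the error terms are of lower order because $\beta<\alpha+1$.

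*Half-strips of the pairs $(1,2)$ and $(2,3)$.* Let $\phi(\xi,t)$ be affine in $t$ and equal to $F_\infty\partial_tk$ at $t=\pm T$. The point masses in the equation for $B$ give
$$\phi(\xi,-T)-\phi(\xi,T)=\sigma\xi^{-\beta-1}+O(\xi^{-\alpha-2}).$$
In the half-strip we define
$$\Theta(\xi,t)=k(\xi,-T)+\int_{-T}^t\frac{\phi(\xi,t')}{F(t')}\,dt' .$$
Then
$$\mathcal L_\lambda\Theta=-\partial_t\phi-F\partial_\xi^2\Theta=\frac{\sigma}{2T}\,\xi^{-\beta-1}+O(\xi^{-\alpha-2}).$$

The $t$-derivatives of $\Theta$ and $k$ agree at $t=\pm T$, and the values agree at $t=-T$. The difference $d(\xi)=\Theta(\xi,T)-k(\xi,T)$ satisfies $d^{(j)}=O(\xi^{-\alpha-1-j})$. For $t>T$ we add $d(\xi)\zeta(t/\xi)$ to $k$, where $\zeta$ is smooth, equals one near zero and has small support. The resulting function is $C^1$, and $\mathcal L_\lambda k$ changes only by $O(r^{-\alpha-3})$.

*Half-strips of the pair $(1,3)$.* Here $F$ is constant, and
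$$k(\xi,\pm T)=\sigma\xi^{-\beta}p(\pm T)+O(\xi^{-\alpha-1}),\qquad\partial_tk=O(\xi^{-\alpha-1}).$$
We put $\Theta=\sigma\xi^{-\beta}p(t)+\Pi(\xi,t)$, where $\Pi$ is the cubic polynomial in $t$ for which $\Theta$ and $\partial_t\Theta$ match $k$ and $\partial_tk$ at $t=\pm T$. The function $\Pi$ and its derivatives up to second order are $O(\xi^{-\alpha-1})$. Hence
$$F^{-1}\mathcal L_\lambda\Theta=\sigma\xi^{-\beta}+O(\xi^{-\alpha-1}).$$

Thus $\sigma\mathcal L_\lambda\Theta_\sigma\ge0$ for large $r$, and $\Theta_\sigma=h+O(r^{-\beta})$. Finally, $p>0$, and $B$ is positive on $\Gamma_-$ and near the end points of $\Gamma_+$. On the rest of $\Gamma_+$ the function $A$ is bounded below. This gives $\Theta_+\ge c(h+r^{-\beta})$ for large $r$. ∎
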